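\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}\def\cO{{\mathcal O}}\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}\def\cY{{\mathcal Y}}
\def\bC{{\mathbb C}}\def\bH{{\mathbb H}}\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}\def\bV{{\mathbb V}}\def\bW{{\mathbb W}}
\def\fa{{\mathfrak a}}\def\fm{{\mathfrak m}}
\def\id{{\rm id}}
\let\wt=\widetilde\let\wh=\widehat\let\ol=\overline

\begin{document}

\title[The Poincar\'e problem in arbitrary dimension]{Stability of algebraic foliations\\ and the Poincar\'e problem\\ in arbitrary dimension}
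\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be a foliation by curves with algebraic leaves on a projective variety of any dimension. We show that the degree of the leaves is bounded in terms of the degree and the eigenvalues of a resolved model of $\cF$, unless the Jacobian of the generic leaf has an isogeny factor with potentially good reduction everywhere. No assumption is made on the genus. The exception occurs in the examples of Lins Neto. We exclude it on $\bP^n$ for two classes of singularities, and so extend Poincar\'e's theorem on saddles of exponent $-1$ to all dimensions. The main ingredient is an algebraicity criterion for locally trivial deformations of algebraic foliations of any rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the size of the leaves of an algebraic foliation. The criteria of Bogomolov--McQuillan \cite{BM} and Campana--P\u aun \cite{CP} deduce algebraicity from the positivity of the tangent sheaf, and the leaves they produce are rationally connected. Outside this range, the problem of recognising an algebraic foliation goes back to Poincar\'e and Painlev\'e. Poincar\'e \cite{Po} observed that it is enough to bound the degree of the leaves, and he sought a bound in terms of the degree of the foliation and of its local exponents. We obtain such a bound in every dimension, with one exception of a Hodge-theoretic nature which is known to occur. We work over $\bC$.

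\smallskip

\noindent A foliation $\cF$ on a polarised variety $X$ is \emph{algebraic} if its general leaf is open in its Zariski closure. We then write $d(\cF)$ for the degree of this closure, and $B$ for a variety parametrising the general leaves. We say that $\cF$ \emph{has a smooth factor} if the Albanese variety of the generic leaf has a non-zero isogeny factor with potentially good reduction at every divisorial valuation of $\bC(B)$.

Let $\cF$ be a foliation by curves on a manifold or orbifold of dimension $n$. It is locally generated by a vector field $v$ which vanishes in codimension at least two. We consider two kinds of singular points $x$, which need not be isolated.

\begin{enumerate}
\item[$\bullet$] The point $x$ is \emph{elementary} if the linear part of $v$ at $x$ is not nilpotent. These are the log canonical singularities \cite{MP}. If $\cF$ is algebraic, the eigenvalues are proportional to coprime integers (Lemma \ref{lin}), called the \emph{exponents} of $x$. The point is a \emph{node} if its non-zero exponents have the same sign, and a \emph{saddle} otherwise.
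\smallskip
\item[$\bullet$] The point $x$ is \emph{flat} if $X$ is a manifold at $x$, the foliation is tangent to the fibres of a holomorphic map $g:(X,x)\to(\bC^{n-1},0)$ such that $g^{-1}(0)$ is a reduced curve, and the non-elementary points near $x$ have codimension at least three. A cusp in a general net of curves is an example.
\end{enumerate}

\noindent Our first result is the following one. Bounded families are defined in \S4.2.

\begin{theorem}\label{main}
Fix a bounded family of polarised projective orbifolds foliated by curves, and an integer $m$. There is an integer $N$ with the following property. Let $\cF$ be an algebraic member of the family whose singular points are elementary or flat, with all exponents at most $m$ in absolute value. Then either $d(\cF)\leq N$, or $\cF$ has a smooth factor.
\end{theorem}

\noindent For foliations of degree $\delta$ on $\bP^n$, the bound depends only on $n$, $\delta$ and $m$. Other singularities are treated by passing to a resolved model. On $\bP^3$ the size of such a model is bounded in terms of $\delta$, so no restriction on the singularities is needed there (Corollary \ref{three}).

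The smooth factor can be ruled out by local hypotheses.

\begin{theorem}\label{poincare}
For all $n,\delta,m$ there is an integer $N$ with the following property. Let $\cF$ be an algebraic foliation by curves of degree $\delta$ on $\bP^n$, whose nodes have exponents at most $m$ in absolute value. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] Every other singular point is a saddle with exponents in $\{-1,0,1\}$.
\item[(b)] Every other singular point is flat.
\end{enumerate}
Then $d(\cF)\leq N$.
\end{theorem}

\noindent For $n=2$ this is the case settled by Poincar\'e \cite{Po}. Both theorems rest on the next statement, in which the rank and the singularities are arbitrary.

\begin{theorem}\label{stable}
Let $\cF$ be an algebraic foliation without smooth factor on a normal projective variety. Let $(X_s,\cF_s)$ be a projective deformation of it, over a smooth base, which is locally analytically trivial. Then $\cF_s$ is algebraic and $d(\cF_s)\leq d(\cF)$ for all small $s$.
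\end{theorem}

\noindent In the plane, bounds are known for non-dicritical or nodal invariant curves (\cite{Ca}, \cite{CL}), and in terms of the genus of the leaves (\cite{Pe}, \cite{PS}); see also the recent preprint \cite{X}. We claim no novelty for $n=2$. Lins Neto \cite{LN} constructed families in which the degree and the local analytic types are constant, while $d(\cF)$ is unbounded (see also \cite{GMMP}). In higher dimension, the bounds we know of involve the genus or the singularities of the invariant variety itself (\cite{So}, \cite{EK}).

Theorem \ref{stable} is a singular version of the stability theorems of Reeb, Thurston \cite{Th} and Langevin--Rosenberg \cite{LR}, and its proof uses their filtration of the holonomy. The idea of propagating the vanishing of a Melnikov function by monodromy is due to Ilyashenko \cite{Il}. It was applied to generic pencils by Movasati \cite{Mo}; see also \cite{GL}. Here the first integrals are arbitrary, and the new point is that stability implies boundedness.

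\smallskip

\noindent Let us outline the proof of Theorem \ref{main} for elementary singularities. Take the Zariski closure of the set of foliations under consideration. Since the exponents are bounded, the resulting family is locally trivial over a dense open subset. Pick one algebraic member in this open subset, and deform it. The first non-zero term of the deformed holonomy is a class in the first cohomology of its leaves, with coefficients in vector fields on $B$. By local triviality this class kills every loop which is small in $X$, and in particular every vanishing cycle. It therefore comes from a smooth factor. If there is none, the holonomy is trivial and the leaves persist. The general member is then algebraic, and Noetherian induction concludes.

This argument has limits. The bound $N$ is not effective, so we do not obtain an algorithm deciding algebraicity. We also do not classify the exceptional families (see Question \ref{question}).

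\medskip

\noindent\emph{Structure of the text.}

Section 2 relates smooth factors to loops which are small in $X$.

Section 3 establishes Theorem \ref{stable}.

Section 4 shows that elementary singularities are locally trivial in the families we need.

Section 5 gives the proof of Theorem \ref{main}, and its version for arbitrary singularities on $\bP^3$.

Section 6 proves Theorem \ref{poincare}, and Section 7 discusses the hypotheses.

\section{The leaves and their monodromy}

\subsection{The family of leaves}

Let $\cF$ be an algebraic foliation of rank $r$ on a normal projective variety $X$. It is given by a dominant rational map $X\dashrightarrow B$ with irreducible general fibre, where $B$ is smooth and projective. Let $\cC$ be the normalisation of the graph, with projections
$$\nu:\cC\to X,\qquad p:\cC\to B.$$
We choose dense Zariski open sets $B^\circ\subset B$ and $\Omega\subset p^{-1}(B^\circ)$, and a resolution $\wt\cC\to\cC$, with the following properties.
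\begin{enumerate}
\item[(i)] Over $B^\circ$ the map $p$ is flat and topologically locally trivial, with normal connected fibres $C_b$.
\item[(ii)] The set $\Omega$ meets each $C_b$, the map $p$ is a submersion on $\Omega$, and $\nu$ maps $\Omega$ isomorphically onto an open set $X^\circ$ where $X$ and $\cF$ are regular.
\item[(iii)] The map $\wt p:\wt\cC\to B$ is smooth over $B^\circ$, and its fibres resolve the $C_b$.
\end{enumerate}
Thus $C_b$ is the normalisation of the closure of a leaf. We are free to shrink $B^\circ$. On $B^\circ$ we have the local systems
$$\bH:=R^1p_*\bC\ \subset\ \wt\bH:=R^1\wt p_*\bC,$$
where the inclusion holds because $C_b$ is normal.

\begin{lemma}\label{constr}
In an algebraic family of foliations of rank $r$ on projective varieties, with base $T$, the set $T_d$ of algebraic members with $d(\cF_t)\leq d$ is constructible. A member belongs to $T_d$ as soon as the leaves through a non-empty Euclidean open set lie in $r$-dimensional subvarieties of degree at most $d$.
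\end{lemma}

\begin{proof}
The integral subvarieties of the fibres of dimension $r$ and degree at most $d$ form a bounded family. To be generically tangent to the foliation is a constructible condition on them. The union of the tangent ones is therefore constructible, and $t\in T_d$ exactly when this union is dense in $X_t$.
\end{proof}

\subsection{Smooth factors}

A local subsystem $\bV\subset\wt\bH$ has \emph{finite local monodromy} if its monodromy has finite order around each boundary component of an snc compactification of $B^\circ$. The monodromy along any algebraic arc is a product of commuting elements of this kind, so it has finite order as well. In particular the choice of compactification is irrelevant.

\begin{lemma}\label{factor}
The foliation $\cF$ has a smooth factor if and only if $\wt\bH$ contains a non-zero local subsystem with finite local monodromy.
\end{lemma}

\begin{proof}
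The local system $\wt\bH$ is semisimple, and its rational isotypic components are sub-variations of Hodge structure \cite[\S4.2]{De}. The largest subsystem with finite local monodromy is a sum of isotypic components, and it is stable under ${\rm Aut}(\bC)$. It therefore corresponds to an isogeny factor of the Albanese scheme. An abelian variety has potentially good reduction exactly when inertia acts on its Tate module through a finite group \cite{ST}.
\end{proof}

\subsection{Small loops}

\begin{defn}
A local subsystem $\bV\subset\bH$ is \emph{invisible at} $x\in X$ if $x$ has a neighbourhood $U$ such that, for every $b\in B^\circ$, the classes in $\bV_b$ vanish on all loops in $C_b\cap\nu^{-1}(U)$.
\end{defn}

\begin{lemma}\label{invisible}
If $\bV$ is invisible at every point of $X$, then it has finite local monodromy.
\end{lemma}

\begin{proof}
Take a germ of algebraic curve $(\Gamma,0)$ transverse to a boundary component at a general point. By semistable reduction \cite{KKMS}, after a finite base change the pull-back of $\wt\cC$ extends to a projective family $\cY\to\Gamma$ with a morphism to $X$, where $\cY$ is smooth and $Y_0$ is a reduced snc divisor. The local Milnor fibres of $\cY\to\Gamma$ are connected. The nearby cycles therefore give an exact sequence
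$$0\to H^1(Y_0,\bC)\to H^1(Y_s,\bC)\to H^0(Y_0,R^1\Psi\bC).$$
The Milnor fibre at $y\in Y_0$ maps into an arbitrarily small neighbourhood of the image of $y$ in $X$. So the last arrow kills $\bV_s$. Hence $\bV_s\subset H^1(Y_0,\bC)$, and the monodromy of $\bV$ is trivial after the base change.
\end{proof}

\noindent Assume now that $r=1$, and let $x$ be a flat point, with map $g$. Near $x$ the foliation is generated by the vector field $v$ dual to $dg_1\wedge\dots\wedge dg_{n-1}$. At a point where $dg$ has rank at most $n-3$, the field $v$ vanishes to order two. Where the rank is $n-2$, it is a Hamiltonian field in two variables with parameters. It follows that the elementary points near $x$ are exactly the ordinary double points of the fibres of $g$. Their exponents are $(1,-1,0,\dots,0)$.

\begin{lemma}\label{flat}
If $\bV$ is invisible at the elementary points near a flat point $x$, then it is invisible at $x$.
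\end{lemma}

\begin{proof}
The germ $g$ defines an isolated complete intersection singularity. Let $g:W\to D$ be a good representative \cite{Lo}: the set $W$ is contractible, $D$ is a ball, the fibres are connected, and $g$ is a topological fibration outside the discriminant $\Delta$. Remove from $D$ the image of the non-elementary points, which has codimension at least two. Call the result $D'$, and set $W'=g^{-1}(D')$. Then $D'$ is simply connected, $H^2(D',\bC)=0$ and $H^1(W',\bC)=0$. The Leray spectral sequence gives
\begin{equation}\label{leray}
H^0(D',R^1g_*\bC)=0.
\end{equation}

Outside a proper analytic subset of $D$, each fibre of $g$ is an open piece of some $C_b$. The restrictions of the classes of $\bV$ to these pieces form a local subsystem $\bW$ of $R^1g_*\bC$, which extends to $D\setminus\Delta$. By hypothesis, $\bW$ kills the vanishing cycles of the double points. At a point of $D'\cap\Delta$, the stalk of $R^1g_*\bC$ is the annihilator of these vanishing cycles. Thus $\bW$ extends to a locally constant subsheaf of $R^1g_*\bC$ on $D'$. It is then constant, and zero by \eqref{leray}.

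Finally, a loop in $C_b\cap\nu^{-1}(W)$ can be moved into a general fibre of $g$. So $\bV$ vanishes on it.
\end{proof}

\section{Stability of algebraic foliations}

Let $(S,0)$ be a germ of complex manifold and $\cX\to S$ a projective family. Suppose that the fibres carry a family of foliations $\cF_s$, with $(X_0,\cF_0)=(X,\cF)$ as in \S2.1. The family is \emph{trivial at} $x\in X$ if there is an isomorphism of germs
$$\varphi:(X,x)\times(S,0)\to(\cX,x)$$
over $S$, equal to the identity for $s=0$, which carries $\cF$ to $\cF_s$. It is \emph{locally trivial} if it is trivial at every point.

\subsection{Lifting local symmetries}

\begin{lemma}\label{lift}
Let $z\in C_b$, with $b\in B^\circ$. Let $\psi_s$ be a holomorphic family of biholomorphisms defined near $\nu(z)$ and preserving $\cF$, with $\psi_0=\id$. There are unique families of biholomorphisms $\wh\psi_s$ near $z$ and $\ol\psi_s$ near $b$, equal to the identity for $s=0$, such that
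$$\nu\circ\wh\psi_s=\psi_s\circ\nu,\qquad p\circ\wh\psi_s=\ol\psi_s\circ p.$$
The germ of $\ol\psi$ at $(b,0)$ is locally constant as a function of $z\in C_b$.
\end{lemma}

\begin{proof}
Let $V$ be a small connected neighbourhood of $z$ in $C_b$. Since $C_b$ is normal, $V\cap\Omega$ is connected and dense in $V$. Near a point $w\in V\cap\Omega$, the maps $\psi_s$ permute the fibres of the submersion $p$. They induce a germ $\ol\psi$ at $(b,0)$. This germ is locally constant in $w$, hence independent of $w$.

The germ $(\cC,z)$ is the normalisation of an irreducible branch $Z$ of the graph in $X\times B$. The family $(\psi_s,\ol\psi_s)$ maps $Z$ into itself near the image of $w$, and therefore everywhere, by the identity theorem. It then lifts to the normalisation. Uniqueness holds because $\nu$ is birational.
\end{proof}

\subsection{The deformed holonomy}

\begin{proposition}\label{melnikov}
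Assume that the family is trivial at every point of an open set $U\subset X$, and that $\nu(C_b)\subset U$ for all $b\in B^\circ$. Then one of the following holds.
\begin{enumerate}
\item[(1)] For all small $s$, the foliation $\cF_s$ is algebraic and $d(\cF_s)\leq d(\cF)$.
\item[(2)] There is a non-zero local subsystem $\bV\subset\bH$ which is invisible at every point of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $U$ by open sets $U_i$ with trivialisations $\varphi_i$, and set $\psi_{ij}=\varphi_i^{-1}\circ\varphi_j$. For $b\in B^\circ$, let $\cG_b$ be the group of germs at $(b,0)$ of biholomorphisms of $B\times S$ over $S$ which are the identity for $s=0$. By Lemma \ref{lift}, the $\ol\psi_{ij}$ form a locally constant $\cG_b$-valued cocycle for the cover of $C_b$ by the sets $\nu^{-1}(U_i)$. This cocycle defines, up to conjugation, a representation
$$\rho_b:\pi_1(C_b)\to\cG_b.$$
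It has the following two properties.
\begin{enumerate}
\item[(H1)] It is trivial on every loop contained in a single $\nu^{-1}(U_i)$.
\item[(H2)] For a loop $\gamma$, the germ $\rho_b(\gamma)$ is a finite product of germs $\ol\psi_{ij}$. A representative of this product computes $\rho_{b'}(\gamma')$, for $b'$ near $b$ and a loop $\gamma'\subset C_{b'}$ near $\gamma$.
\end{enumerate}

\noindent\emph{First case: $\rho_b$ is trivial for some $b$.} Then $\ol\psi_{ij}=k_i\circ k_j^{-1}$, where each $k_i$ is a locally constant $\cG_b$-valued function on $C_b\cap\nu^{-1}(U_i)$. Glue the germs of $\cC\times S$ along these sets by means of the cocycle $\wh\psi_{ij}$. We obtain a germ $\cC'$ of complex space along the compact set $C_b$. The maps $\varphi_i\circ(\nu\times\id)$ and $k_i^{-1}\circ(p\times\id)$ glue to maps
$$\nu':\cC'\to\cX,\qquad p':\cC'\to\big(B\times S,(b,0)\big).$$
The map $p'$ is flat, being locally isomorphic to $p\times\id$. Its central fibre is the compact space $C_b$, so it has a proper representative. Its fibres thus have dimension $r$, and degree $d(\cF)$ for the pull-back of the polarisation.

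Near a point of $C_b\cap\Omega$, the map $\nu'$ is a local isomorphism, and it sends the fibres of $p'$ to plaques of $\cF_s$. For small $s$, the leaves of $\cF_s$ through a non-empty open set therefore lie in $r$-dimensional subvarieties of degree at most $d(\cF)$. Lemma \ref{constr} gives (1).

\smallskip

\noindent\emph{Second case: no $\rho_b$ is trivial.} Let $\fm$ be the maximal ideal of $\cO_{S,0}$. Let $\cG_b^k\subset\cG_b$ be the normal subgroup of germs congruent to the identity modulo $\fm^k$. We have $\cG_b^1=\cG_b$ and $\bigcap_k\cG_b^k=\{1\}$. The group
$$\cG_b^k/\cG_b^{k+1}\cong T_{B,b}\otimes\fm^k/\fm^{k+1}$$
is central in $\cG_b/\cG_b^{k+1}$; here $T_{B,b}$ is the stalk of the tangent sheaf.

Let $k$ be the largest integer such that $\rho_b$ takes values in $\cG_b^k$ for all $b\in B^\circ$. Reduction modulo $\cG_b^{k+1}$ gives linear maps
$$M_b:H_1(C_b,\bC)\to T_{B,b}\otimes\fm^k/\fm^{k+1}.$$
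They are not all zero, and by centrality they do not depend on the choice of $\rho_b$ in its conjugacy class. By (H2), they are the germs of one holomorphic section of $\bH\otimes T_{B^\circ}\otimes\fm^k/\fm^{k+1}$. By the identity theorem, their kernels form a local subsystem of the dual of $\bH$, and this subsystem is proper. Its annihilator $\bV\subset\bH$ is non-zero. By (H1), it is invisible at every point of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{stable}}

Apply Proposition \ref{melnikov} with $U=X$. In case (2), Lemmas \ref{invisible} and \ref{factor} would give a smooth factor. So case (1) holds. \qed

\section{Elementary singularities in families}

\subsection{Linearisation}

Recall that a formal vector field $v$ vanishing at the origin has a Jordan decomposition $v=v_s+v_{\rm nil}$. Its semisimple part $v_s$ is a derivation, which is linear and diagonal in suitable formal coordinates. The convergence in the next lemma is a special case of Bruno's theorem \cite{Br} (see also \cite{Zu}). We include a short proof.

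\begin{lemma}\label{lin}
Let $v$ be a germ of holomorphic vector field on $(\bC^q,0)$ which vanishes at $0$, has zeros in codimension at least two, and has non-nilpotent linear part. Assume that $v$ has $q-1$ first integrals in the fraction field of $R=\bC[[x_1,\dots,x_q]]$, with independent differentials. Then $v_s=c\xi$, where $c\in\bC^*$ and $\xi$ is a holomorphic vector field with coprime integer eigenvalues and $2\pi i$-periodic flow. Moreover $v=u\xi$ for a holomorphic unit $u$.
\end{lemma}

\begin{proof}
Write $v_s=\sum\mu_jx_j\partial_j$ in formal coordinates. For a $\bQ$-linear form $\ell:\bC\to\bQ$, set $\xi_\ell=\sum\ell(\mu_j)x_j\partial_j$. Modulo any power of the maximal ideal, $\xi_\ell$ acts as a polynomial in $v$ without constant term. So it kills the kernel of $v$ in $R$, and it preserves every $v$-invariant ideal.

We claim that $\xi_\ell$ kills every first integral $f/h$, where $f,h\in R$ are coprime. This is clear if $f$ or $h$ is a unit. Otherwise, write $v(f)=kf$ and $v(h)=kh$ with $k\in R$. For $a\in\bC$, the ideal $(f-ah)$ is $v$-invariant, hence $\xi_\ell$-invariant. The pairwise coprime non-units $f-ah$ then all divide $h\,\xi_\ell(f)-f\,\xi_\ell(h)$, which must vanish.

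It follows that $v\wedge\xi_\ell=0$ for all $\ell$, so the $\xi_\ell$ are proportional to each other. The $\mu_j$ are thus proportional to coprime integers $\lambda_j$. After rescaling $v$, we have $v_s=\xi=\sum\lambda_jx_j\partial_j$. At least two of the $\lambda_j$ are non-zero, since $v$ has no zeros in codimension one. Hence $v=u\xi$ with $u\in R$ and $u(0)=1$. From $[\xi,v]=0$ we get $\xi(u)=0$.

The flow $\Phi(\tau,x)$ of $v$ is holomorphic near $(2\pi i,0)$. In the formal coordinates, its components are $e^{\lambda_j\tau u(x)}x_j$. The analytic equation $\Phi(\tau,x)=x$ therefore has exactly one formal solution $\tau(x)$ with $\tau(0)=2\pi i$, namely $2\pi i/u$. By Artin's approximation theorem \cite{Ar}, this solution converges. So $u$ and $\xi=v/u$ are holomorphic. The flow of $\xi$ is periodic because it is so formally.
\end{proof}

\noindent Averaging over the circle action generated by $\xi$ gives holomorphic coordinates in which $\xi$ is linear and diagonal. This applies to every elementary point of an algebraic foliation by curves.

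\subsection{Bounded families}

A \emph{projective orbifold} is a smooth connected Deligne--Mumford stack with trivial generic stabiliser and projective coarse space. The singularities of a foliation on it are read in the orbifold charts. Leaves, degrees and triviality refer to the coarse space.

A \emph{bounded family} consists of a smooth proper family $\cX\to T$ of projective orbifolds over a scheme of finite type, a relatively ample divisor on its coarse space, a line bundle $\cK$ on $\cX$, and a section $v$ of $T_{\cX/T}\otimes\cK$. Its \emph{members} are the foliations $\cF_t$ defined by those $v_t$ which vanish in codimension at least two.

\begin{proposition}\label{trivial}
Let $T$ be an irreducible variety. Assume that for $t$ in a Zariski dense subset $J\subset T$, the member $\cF_t$ is algebraic and the exponents of its elementary points are at most $m$ in absolute value. Then, over a smooth dense open subset of $T$, the family is trivial at every regular point and at every elementary point of every fibre.
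\end{proposition}

\begin{proof}
Let $\cU$ be an \'etale atlas of the open substack where $v$ is non-zero or elementary. Let $\Sigma\subset\cU$ be the zero scheme of $v$.

\smallskip

\noindent\emph{Step 1: the eigenvalues.} By Lemma \ref{lin}, the following holds for $t\in J$. The fibre $\Sigma_t$ is smooth. At each of its points, the linear part of $v_t$ acts on the normal space with eigenvalues proportional to non-zero integers of absolute value at most $m$. These conditions are constructible. After shrinking $T$, they hold for all $t$, every $v_t$ defines a member, and both $T$ and $\Sigma\to T$ are smooth.

Only finitely many lists of integers occur, so a single list $(\lambda_j)$ serves on each component of $\Sigma$. The factor of proportionality is a root of a unit, as one sees by taking the determinant. We pass to an affine \'etale neighbourhood ${\rm Spec}\,A$ of a point of $\Sigma$, and rescale $v$ by a unit. We may then assume that $\Sigma$ is irreducible, with ideal $\fa$, and that $v$ acts on $\fa/\fa^2$ with constant eigenvalues $\lambda_j$.

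\smallskip

\noindent\emph{Step 2: formal first integrals.} The derivation $v$ acts $A/\fa$-linearly on each $\fa^k/\fa^{k+1}$, with constant integer eigenvalues. On $A/\fa^k$ it is therefore annihilated by a polynomial with integer roots. Let $\xi$ act by $l$ on the generalised eigenspace of the integer $l$. This defines an $\cO_T$-linear derivation of the $\fa$-adic completion of $A$. At each point of $\Sigma$, it induces the semisimple part of $v$, both on the total space and on the fibre.

By Lemma \ref{lin}, the bivector $v\wedge\xi$ vanishes on the fibres over $J$. Suppose that it is not zero. Its leading term is then a non-zero section of the vector bundle $\wedge^2T_{\cU/T}\otimes\fa^k/\fa^{k+1}$ on $\Sigma$, for some $k$. The formation of this bundle commutes with restriction to the fibres. So the section vanishes on $\Sigma_t$ for all $t\in J$, and these fibres are Zariski dense in $\Sigma$. This is a contradiction, and $v\wedge\xi=0$.

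At a point $x\in\Sigma$, choose formal coordinates on the total space which diagonalise $\xi$. The Laurent monomials of weight zero give $\dim\cU-1$ independent first integrals of $v$.

\smallskip

\noindent\emph{Step 3: the product structure.} Let $G$ be the stabiliser of the image of $x$ in $\cX$. It acts on the analytic germ $(\cU,x)$ over $T$. Choose a new local generator $v$ of the foliation which is semi-invariant under $G$. By Step 2, Lemma \ref{lin} applies to it on the total space, and gives a periodic generator $\xi$. The field $\xi$ is semi-invariant, being a multiple of $v_s$. As its eigenvalues are integers, $G$ maps $\xi$ to $\pm\xi$. So $G$ and the circle action generate a compact group $K$, which acts trivially on $T$.

Choose a $K$-stable complement to the differentials of the coordinates $t$ of $T$ in the cotangent space at $x$. By averaging, lift it $K$-equivariantly to the local ring. We obtain coordinates $(z,t)$ in which $G$ and $\xi$ act linearly on $z$, independently of $t$. The family of coarse spaces is thus trivial at $x$.

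At a regular point, the ring of local first integrals is $G$-stable and contains the coordinates $t$. Complete them to coordinates on the local leaf space by a $G$-stable space of first integrals. Add a semi-invariant function whose derivative along the leaves is non-zero. These coordinates trivialise the family.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove a more precise statement, which also confines the foliations with large leaves to finitely many families.

\begin{theorem}\label{precise}
Fix a bounded family with base $T$, and an integer $m$. Let $J\subset T$ be the set of algebraic members whose singular points are elementary or flat, with exponents at most $m$ in absolute value. There are an integer $N$ and finitely many irreducible locally closed subsets $T^1,\dots,T^k$ of $T$ such that:
\begin{enumerate}
\item[(1)] every $t\in J$ with $d(\cF_t)>N$ belongs to some $T^j$;
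\item[(2)] the very general member of each $T^j$ is not algebraic;
\item[(3)] every member of $J\cap T^j$ has a smooth factor.
\end{enumerate}
\end{theorem}

\begin{proof}
By Noetherian induction, we may assume that $T$ is an irreducible variety in which $J$ is dense, and it suffices to treat a dense open subset. We take the one given by Proposition \ref{trivial}. If one of the constructible sets $T_d$ of Lemma \ref{constr} is dense, it contains a dense open set, and the degree is bounded there.

Suppose that no $T_d$ is dense. Then the very general member is not algebraic, and it remains to prove (3) for $T$. Let $t\in J$, and write $(X,\cF)=(X_t,\cF_t)$. Let $U\subset X$ be the open set of regular or elementary points. The set $X\setminus U$ consists of flat points, and has dimension at most $n-3$. Each of its points lies on the closures of finitely many leaves. Since $\dim B=n-1$, we may shrink $B^\circ$ so that $\nu(C_b)\subset U$ for all $b\in B^\circ$.

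Now apply Proposition \ref{melnikov} to the germ $(T,t)$. In case (1), some $T_d$ would contain a Euclidean neighbourhood of $t$, and would be dense. So we are in case (2), and there is a non-zero $\bV\subset\bH$ which is invisible at every point of $U$. By Lemma \ref{flat}, it is invisible at every point of $X$. Lemmas \ref{invisible} and \ref{factor} show that $\cF$ has a smooth factor.
\end{proof}

\begin{rem}{\rm
A family of regular foliations of any rank on projective manifolds is locally trivial, by Frobenius' theorem with parameters. The same induction, with Theorem \ref{stable}, then bounds $d(\cF)$ for the algebraic members without smooth factor.}
\end{rem}

\noindent We turn to arbitrary singularities in dimension three. McQuillan and Panazzolo \cite{MP} proved that every foliation by curves on a projective threefold has an \emph{elementary model}. By this we mean a projective orbifold, obtained by weighted blow-ups, on which all the singular points of the foliation are elementary.

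Fix $\delta$. Apply this theorem at the geometric generic point of the space of foliations of degree $\delta$ on $\bP^3$. To be elementary is an open condition, so the model spreads out over a variety dominating that space. By Noetherian induction, we obtain one bounded family which contains an elementary model of every foliation of degree $\delta$. We fix this family, and call \emph{exponents} of an algebraic foliation those of its model.

\begin{corollary}\label{three}
For all $\delta$ and $m$ there is an integer $N$ with the following property. Let $\cF$ be an algebraic foliation by curves of degree $\delta$ on $\bP^3$, with arbitrary singularities, whose exponents are at most $m$ in absolute value. Then either $d(\cF)\leq N$, or $\cF$ has a smooth factor.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the family of models. The degree of a curve in $\bP^3$ is bounded by a fixed multiple of the degree of its strict transform. To have a smooth factor is a birational property.
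\end{proof}

\noindent The same proof applies in any dimension to every family of foliations whose members have elementary models in a bounded family.

\section{Proof of Theorem \ref{poincare}}

In both cases of Theorem \ref{poincare}, the singular points are elementary or flat, and the exponents are at most $\max(m,1)$ in absolute value. By Theorem \ref{main}, it is enough to prove the next statement.

\begin{proposition}\label{nofactor}
Let $\cF$ be an algebraic foliation by curves on a simply connected projective manifold $X$. Assume that the singular points other than the nodes satisfy (a) or (b) of Theorem \ref{poincare}. Then $\cF$ has no smooth factor.
\end{proposition}

\begin{proof}
The $C_b$ are smooth curves, so $\bH=\wt\bH$. We view $\bH$ as a local system on $X^\circ\cong\Omega$. We will show that
\begin{equation}\label{unip}
\hbox{\emph{$\bH$ has unipotent monodromy around each divisor $A\subset X\setminus X^\circ$.}}
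\end{equation}
Grant this, and let $\bV\subset\bH$ have finite local monodromy. Its monodromy around each $A$ is unipotent and of finite order, hence trivial. So $\bV$ extends to the complement in $X$ of a subset of codimension at least two, and is constant. The map $\pi_1(X^\circ)\to\pi_1(B^\circ)$ is onto, so $\bV$ is constant on $B^\circ$. By the theorem of the fixed part \cite[4.1.1]{De}, it comes from $H^1(\wt\cC,\bC)$. This group is zero, because $\wt\cC$ is birational to $X$. Thus $\bV=0$, and Lemma \ref{factor} concludes.

\smallskip

\noindent\emph{Step 1: the stable limit.} Let $a$ be a very general point of $A$; the foliation is regular there. Take a germ of algebraic curve $\sigma(s)$ transverse to $A$ at $a=\sigma(0)$, with $\sigma(s)\in X^\circ$ for $s\neq0$. The leaves through the points $\sigma(s)$ form a family of one-pointed stable maps to $X$. After a base change $s=u^e$, it extends to a family of stable maps $\nu:\cY\to X$ over the $u$-disc \cite{FP}. The marked point of $Y_0$ is sent to $a$.

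By uniqueness of the stable limit, the rotation $u\mapsto e^{2\pi i/e}u$ lifts to an automorphism $h$ of $\cY$. It preserves the marked section, and $\nu\circ h=\nu$. The monodromy around $A$ acts through $h$ on the subspace $H^1(Y_0)\subset H^1(Y_u)$. This subspace contains its orthogonal for the intersection form. So \eqref{unip} follows if $h$ is the identity on $Y_0$.

\smallskip

\noindent\emph{Step 2: the limit near a regular or elementary point.} Let $x$ be such a point, and let $W$ be a connected component of $Y_0\cap\nu^{-1}(x)$. It is a point or a union of contracted components. Let $k$ be the number of non-contracted branches of $Y_0$ which meet $W$.

Choose a flow box at $x$ if $x$ is regular, and linearising coordinates otherwise. Take a small round ball centred at $x$. For small $u\neq0$, its inverse image in $Y_u$ has a connected component $N_u$ which specialises to a neighbourhood $N_0$ of $W$. The surface $N_u$ has $k$ boundary circles, and its genus is the arithmetic genus of $W$.

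On the other hand, $\nu$ is birational on $Y_u$, so $N_u$ is the normalisation of the closure of a leaf in the ball. In linearising coordinates such a leaf is parametrised by $\tau\mapsto(c_j\tau^{\lambda_j})_j$, and the squared norm is a convex function of $\log|\tau|$. Hence $N_u$ is a disc if $x$ is regular or a node, and a disc or an annulus if $x$ is a saddle.

So $W$ has arithmetic genus zero and $k\leq2$, with $k=1$ unless $x$ is a saddle. The marked point can lie in $W$ only if $x$ is regular. By stability, $W$ is a point. Thus no component is contracted to $x$, and a double point of $Y_0$ can map to $x$ only if $x$ is a saddle.

We claim that $\nu$ is injective on $N_0$ if $x$ is regular, or if $W$ is a double point. In the first case, the coordinate along the leaves is injective on $N_u$, and we apply Hurwitz's theorem.

In the second case, the exponents of $x$ lie in $\{-1,0,1\}$. Denote by $y_i$, $z_j$, $w_l$ the coordinates of weight $1$, $-1$, $0$. The functions $y_iz_j$ and $w_l$ are constant on each $N_u$, so they vanish on $N_0$. Each of the two branches therefore lies in $\{z=w=0\}$ or in $\{y=w=0\}$. A general linear form in $y$ is non-constant on every branch of the first kind. It is zero or injective on $N_u$, where it equals a constant times $\tau$. By Hurwitz's theorem, there is at most one branch of the first kind, and $\nu$ is injective on it. The same holds for the second kind, and the claim follows. Note also that neither branch maps into the singular set.

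\smallskip

\noindent\emph{Step 3: the limit avoids the non-elementary points.} There is nothing to prove in case (a). In case (b), let $Z_0$ be the set of non-elementary points, so that $\dim Z_0\leq n-3$. Let $L_i$ be the union of the closures of the leaves which pass through a point of $Z_i$, and let $Z_{i+1}$ be the set of flat points on $L_i$.

A flat point lies on finitely many closures of leaves. Every leaf is algebraic, and its closure contains finitely many singular points. By induction, each $Z_i$ lies in a countable union of subvarieties of dimension at most $n-3$, and each $L_i$ in a countable union of subvarieties of dimension at most $n-2$. Since $a$ is very general in $A$, it lies on no $L_i$.

Suppose that $\nu(Y_0)$ meets $Z_0$. Take a shortest chain of components of $Y_0$ joining the marked point to $\nu^{-1}(Z_0)$. By Step 2, each of these components maps onto the closure of a leaf, and consecutive ones meet above saddles, which are flat. Then $a$ lies on some $L_i$, a contradiction.

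\smallskip

\noindent\emph{Step 4: conclusion.} The automorphism $h$ fixes the marked point of $Y_0$, and $\nu$ is injective near this point. Since $\nu\circ h=\nu$, it is the identity on the marked component. If $h$ is the identity on a component, it fixes the double points of $Y_0$ on that component. By Steps 2 and 3, $\nu$ is injective near these points, so $h$ is the identity on the adjacent components too. As $Y_0$ is connected, $h$ is the identity on $Y_0$. This proves \eqref{unip}.
\end{proof}

\section{On the hypotheses}

\begin{rem}{\rm
The bound must depend on the exponents. The diagonal linear vector fields with integer eigenvalues define foliations of degree at most one on $\bP^n$, whose leaves are rational curves of unbounded degree.}
\end{rem}

\begin{rem}{\rm
The smooth factor cannot be removed from Theorem \ref{main}. The linear foliations of rational direction on a power of an elliptic curve are regular and lie in a bounded family, while their leaves have unbounded degree. The examples of \cite{LN} show the same phenomenon on $\bP^2$, with non-degenerate singularities and constant exponents. They also show that Theorem \ref{poincare} fails for arbitrary saddles.}
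\end{rem}

\begin{rem}{\rm
The hypothesis on the leaves puts no restriction on their genus. By Lemma \ref{factor}, there is no smooth factor if the general leaves degenerate, along a single arc, to a stable curve with only rational components. There is none either if the monodromy representation on $H^1(C_b,\bQ)$ is irreducible and one local monodromy has infinite order.}
\end{rem}

\noindent Theorem \ref{precise} reduces the study of foliations with large leaves to finitely many families. The next question is an analogue, for fixed exponents and in any dimension, of \cite[Conjecture 1.1]{PS}.

\begin{question}\label{question}
Let $T^j$ be one of the families of Theorem \ref{precise}, and assume that $J\cap T^j$ is Zariski dense in it. After a generically finite cover, is its general member defined by closed rational $1$-forms on the level sets of its rational first integrals?
\end{question}

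\end{document}
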